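# An accelerated block-coordinate method with complexity bounds for monotone variational inequalities without a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotone variational inequalities over a product of $d$ convex sets, where a query returns one block of the mapping. When the Jacobian is symmetric, the problem has a potential and accelerated coordinate methods apply. It appears to be unknown how much of this acceleration survives for a nonlinear black-box mapping whose Jacobian has a skew part of norm at most $\delta$. We answer this question with an iteratively regularized accelerated block-coordinate method (IR-ABC). There are two main results. (i) If the mapping is $\mu$-strongly monotone with block constants $L_i$, then IR-ABC reduces the distance to the solution by a factor $\epsilon$ in
$$\mathcal O\Big(\big(1+\tfrac{\delta}{\mu}\big)\Big(d\ln(3d)+\sum_{i}\sqrt{\tfrac{L_i}{\delta+\mu}}\Big)\ln\tfrac1\epsilon\Big)$$
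queries. An analogous bound holds for the residual of a merely monotone problem. (ii) In high dimension, every randomized method needs the same number of queries, with $d$ in place of $d\ln(3d)$. In particular, for the usual oracle ($d=1$), the complexity is determined up to an absolute constant across the range between Nesterov's rate and the extragradient rate.

**Key words.** variational inequalities, acceleration, iterative regularization, randomized block-coordinate methods, near-potential games, oracle complexity

**AMS subject classifications.** 65K15, 90C33, 90C60, 91A10

## 1. Introduction

First-order methods for monotone problems come with two kinds of guarantee. If the mapping is the gradient of a convex potential, momentum replaces the condition number by its square root, and random block updates replace the global Lipschitz constant by those of the blocks. For a general monotone mapping, the square root is unattainable. Many equilibrium models lie between these cases: they have no potential, but most of the interaction among their agents is symmetric. This paper determines the cost of solving such models, which take the form

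$$\text{find } x^*\in X \text{ such that } F(x^*)^T(x-x^*)\ge 0\quad\text{for all }x\in X. \tag{VI$_\delta$}$$

Here $X=\prod_{i=1}^dX_i$ is closed and convex, and $F=(F_1;\dots;F_d)$ is monotone. We write the Jacobian of $F$ as $S(x)+K(x)$, with $S(x)$ symmetric and $K(x)$ skew-symmetric. The number $\delta$ bounds $\|K(x)\|$, and $L_i$ bounds the $i$th diagonal block of $S(x)$.

A *query* returns $F_i(x)$ for a chosen pair $(i,x)$. No derivatives, function values, or decomposition of $F$ are available. The case $\delta=0$ is smooth convex minimization. Taking $\delta$ equal to the Lipschitz constant of $F$ imposes no restriction on the asymmetry.

### 1.1. Motivating examples

**Example 1.1 (Games that are close to potential games).** In a differentiable game, $F_i$ is the gradient of player $i$'s cost in that player's own strategy. The matrices $S$ and $K$ are the potential and Hamiltonian components of the game [4].

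Consider a single-market version of the Cournot model in [13]. Firm $i$ has linear costs and chooses a quantity in a compact interval of positive numbers. The price is $\alpha-\beta s^\sigma$, where $s$ is the total quantity, $\beta>0$, and $1\le\sigma\le2$. The Jacobian is
$$\beta\sigma s^{\sigma-1}\big(\mathbf I+\mathbf 1\mathbf 1^T+(\sigma-1)s^{-1}x\mathbf 1^T\big).$$
Its symmetric part is positive definite because $\|x\|\le s$. If $B=\max_X\beta\sigma s^{\sigma-1}$, we may take $L_i=3B$ and $\delta=(\sigma-1)B\sqrt d/2$, whereas the Lipschitz constant of $F$ is at least $dB$. A slight curvature of the price thus destroys the potential while leaving $\delta$ small.

**Example 1.2 (Asymmetric traffic assignment).** Wardrop equilibria solve a problem of the form (VI$_\delta$), with one simplex of path flows for each origin–destination pair [9]. The effect of a link's flow on its own delay contributes only to $S$. The matrix $K$ arises from unequal cross effects, such as priority rules at junctions.

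**Example 1.3 (Gradients with a systematic error).** Suppose an oracle returns the monotone sum $F=\nabla f+H$, where $H$ is an unknown smooth $\delta$-Lipschitz field. Then $\|K\|\le\delta$, but neither summand can be evaluated on its own.

### 1.2. Existing methods and the research gap

Let $L$ be the Lipschitz constant of $F$, $\mu$ its strong monotonicity modulus, and $R$ a bound on the initial distance to a solution.

For general monotone mappings, extragradient-type methods have a gap rate of order $L/N$ after $N$ evaluations [21]. Their anchored versions reach residual $\epsilon$ in $\mathcal O(LR/\epsilon)$ evaluations, which is optimal for that class [16, 30]. Block-coordinate methods for variational inequalities (VIs) are developed in [10, 13, 14, 27]. Their complexity bounds are at least linear in a Lipschitz-type constant of $F$ and do not become accelerated as $\delta\to0$.

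At $\delta=0$, Nesterov's method [22] needs $\mathcal O(\sqrt{L/\mu}\,\ln(1/\epsilon))$ evaluations. Accelerated coordinate methods [2, 18, 23, 24] attain the factor $\sum_i\sqrt{L_i/\mu}$ in block queries. This is optimal within a class of linear-span methods [12].

Three lines of work obtain acceleration when $\delta>0$.

- *A splitting is given.* If $F=\nabla f+H$, where $f$ is convex, $H$ is monotone and $\delta$-Lipschitz, and the summands have separate oracles, Chen, Lan, and Ouyang [7] obtain a rate of order $L/N^2+\delta/N$. See also [15].
- *The mapping is affine, or the analysis is local.* Polynomial iterations exploit a spectrum close to the real axis [20]. Azizian et al. [3] developed this approach for games. For nonlinear games their guarantees are local.
- *The problem is a saddle point problem.* For two blocks with equal moduli and coupling constant $\delta$, Wang and Li [28] obtain $\sqrt{L/\mu}+\sqrt{L\delta}/\mu$ up to logarithms, by minimizing over each block in turn. This is the closest earlier bound. Recent distributed and multiblock results appear in [19, 25]. A decoupling approach pays for all interaction between blocks, including the symmetric interaction that dominates Example 1.1.

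To our knowledge, two questions have remained open. Does a small skew part, by itself, permit global acceleration and block-wise constants for a nonlinear mapping? If so, what is the best possible dependence on $\delta$?

### 1.3. Summary of contributions

For $\mu>0$, define
$$\mathcal T(\mu)\triangleq\Big(1+\frac\delta\mu\Big)\Big(d+\sum_{i=1}^d\sqrt{\frac{L_i}{\delta+\mu}}\Big).$$
Let $\mathcal T^+(\mu)$ be the same expression with the additive term $d$ replaced by $d\ln(3d)$.

**(i)** *Global acceleration without a potential.* IR-ABC reaches residual $\epsilon$ in $\mathcal O(\mathcal T^+(\epsilon/R))$ queries. Under strong monotonicity, it reaches distance $\epsilon R$ in $\mathcal O(\mathcal T^+(\mu)\ln(1/\epsilon))$ queries (Theorem 3.4). The first bound can be attained, in expectation, without knowing $\delta$ (Corollary 3.6).

**(ii)** *Lower bounds for all randomized methods.* For $\delta>0$ and nontrivial condition numbers, $\Omega(\mathcal T(\epsilon/R))$ and $\Omega(\mathcal T(\mu)\ln(1/\epsilon))$ queries are necessary (Theorem 4.3). The bounds match up to an absolute constant when $d=1$, and whenever the average of $\sqrt{L_i/(\delta+\mu)}$ is at least $\ln(3d)$. Otherwise they differ by at most a factor $\ln(3d)$.

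The starting point is the iterative regularization scheme of Kaushik and Yousefian [13]. They apply random block updates to a regularized mapping, lower the regularization parameter without solving the regularized problem, and control the resulting drift through the Tikhonov trajectory. Their purpose is to select a solution. We use the same mechanism for speed: once the regularization exceeds a multiple of $\delta$, line integrals of the mapping can replace the missing potential. The main new step is a bound on the circulation of $F$ along the random path traced by the block updates.

Several components come from other work. The momentum step is that of Lin, Lu, and Xiao [18], with the sampling rule of [2, 24]. Increasing the regularization to obtain a small residual is due to Allen-Zhu [1]; see also [6, 17]. The outer iteration uses relative errors in the spirit of [26], and its relation to anchoring is discussed in [8]. The lower bound uses randomly rotated chains, as in [5, 29].

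**Outline of the paper.** Section 2 describes the method, and Section 3 derives its rates. Section 4 proves the lower bounds, and Section 5 concludes. Auxiliary proofs are in Appendix A.

**Notation and preliminary definitions.** Norms are Euclidean, or operator norms for matrices. The $i$th block of $x$ is $x^{(i)}$, and $\mathbf U_i$ embeds block $i$ in the full space. The projection onto $X$ is $\mathcal P_X$, and the normal cone is $\mathcal N_X$. The residual of $x\in X$ is
$$\mathrm{res}(x)\triangleq\mathrm{dist}\big(0,F(x)+\mathcal N_X(x)\big).$$
If $X$ has diameter $D$, the primal and dual gap functions are both at most $D\,\mathrm{res}(x)$. For a random vector, $\|\xi\|_{\mathsf E}\triangleq(\mathsf E\|\xi\|^2)^{1/2}$. Constants in $\mathcal O$, $\Omega$, and $\Theta$ are absolute. A VI with a continuous, strongly monotone mapping on a nonempty closed convex set has exactly one solution [11, Theorem 2.3.3].

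## 2. Outline of the algorithm

We first state the standing assumption and then describe the method.

**Assumption 2.1.**

(a) Each $X_i$ is nonempty, closed, and convex, and $F$ is continuously differentiable on an open set containing $X$.

(b) There are $\mu\ge0$, $\delta\ge0$, and $L_i>0$ such that $S(x)\succeq\mu\mathbf I$, $\mathbf U_i^TS(x)\mathbf U_i\preceq L_i\mathbf I$, and $\|K(x)\|\le\delta$ for all $x\in X$ and all $i$.

(c) Problem (VI$_\delta$) has a solution $x^*$.

**Remark 2.2.** Since $S\succeq0$, we have $u^TSu\le(\sum_i\sqrt{L_i}\|u^{(i)}\|)^2\le\sum_iL_i\|u\|^2$. Hence $F$ is $(\delta+\sum_iL_i)$-Lipschitz on $X$.

**Definition 2.3 (Regularized mapping).** A regularized mapping with modulus $\nu>0$ is a mapping $G(x)=F(x)+\nu(x-a)$ for some vector $a$. We write $x_G$ for the solution of its VI over $X$. For $x\in X$, the operation $\mathrm{Step}(G,x)$ returns
$$x'=\mathcal P_X\Big(x-\frac{G(x)}{4\nu}\Big),\qquad \mathsf n=4\nu(x-x')-G(x)\in\mathcal N_X(x').$$

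The method has one free parameter $\lambda>0$, which determines
$$\Lambda\triangleq\sum_{i=1}^d\sqrt{1+L_i/\lambda},\qquad \ell\triangleq\ln(3\Lambda),\qquad J\triangleq\lceil2\log_2\Lambda\rceil\ge1 .$$

> **Algorithm 2.1.** $\mathrm{Epoch}(G,x)$, where $G$ has modulus $\nu\ge\lambda$ and $x\in X$.
>
> 1. Set $M_i=L_i+\nu+\lambda\ell$, $T=\sum_i\sqrt{M_i/\nu}$, and $p_i=\sqrt{M_i/\nu}/T$. Set $\theta=1/(2T)$, $c_i=\theta/p_i=\frac12\sqrt{\nu/M_i}$, $\bar t=\lceil12T\rceil$, and $x_0=v_0=x$.
> 2. For $t=0,\dots,\bar t-1$, draw $i$ independently with probability $p_i$ and set
> $$y_t=\frac{x_t+\theta v_t}{1+\theta},\qquad z_t=(1-\theta)v_t+\theta y_t,$$
> $$e_t^{(i)}=\mathcal P_{X_i}\Big(z_t^{(i)}-\frac{c_i}{\nu}G_i(y_t)\Big)-z_t^{(i)},$$
> $$v_{t+1}=z_t+\mathbf U_ie_t^{(i)},\qquad x_{t+1}=y_t+c_i\mathbf U_ie_t^{(i)}.$$
> 3. Return $x_{\bar t}$.

> **Algorithm 2.2.** $\mathrm{Cycle}(H,w)$, where $H$ has modulus $\nu_0\in[\lambda,2\lambda]$.
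>
> 1. Set $w'=\mathcal P_X(w)$, $\nu_j=2^j\nu_0$, and $H_j=H+(\nu_j-\nu_0)(\cdot-w')$. Let $u$ be the point returned by $\mathrm{Step}(H_J,w')$.
> 2. For $j=J,J-1,\dots,0$, perform $u\leftarrow\mathrm{Epoch}(H_j,u)$ three times.
> 3. Set $u_0=u$ and $G^0=H$. For $j=1,\dots,J$, set $G^j=G^{j-1}+\nu_{j-1}(\cdot-u_{j-1})$ and $u_j=\mathrm{Epoch}(G^j,u_{j-1})$.
> 4. Compute $(x^+,\mathsf n)=\mathrm{Step}(G^J,u_J)$. Return $x^+$ and $f^+=F(x^+)+\mathsf n$.

> **Algorithm 2.3.** IR-ABC.
>
> 1. Input $x_0\in X$ and $\lambda>0$. Set $\eta_k=8\lambda/(k+8)$ and $g_0=0$.
> 2. For $k=0,1,\dots$, set
> $$(x_{k+1},f_{k+1})=\mathrm{Cycle}\big(F+\eta_k(\cdot-x_0)+\lambda(\cdot-x_k),\ x_k-g_k\big),$$
> $$g_{k+1}=\lambda^{-1}\big(f_{k+1}+\eta_{k+1}(x_{k+1}-x_0)\big).$$

**Remark 2.4.** No regularized problem is solved to high accuracy. The parameter $\eta_k$ changes after one cycle, and $\nu_j$ changes after at most three epochs. Every random quantity takes finitely many values, so all expectations below are finite.

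### 2.1. Preliminaries

The following quantity equals $f(x)-\min_Xf$ when $G=\nabla f$. The method never evaluates it.

**Definition 2.5 (Integral gap).** For $u,x\in X$, let
$$I_G(u,x)\triangleq\int_0^1G\big(u+s(x-u)\big)^T(x-u)\,ds,\qquad W_G(x)\triangleq\sup_{u\in X}I_G(u,x).$$

**Lemma 2.6 (Properties of line integrals).** Let $G$ be a regularized mapping with modulus $\nu$, and let $u,x,y\in X$.

(a) We have
$$G(u)^T(x-u)+\tfrac\nu2\|x-u\|^2\le I_G(u,x)\le G(x)^T(x-u)-\tfrac\nu2\|x-u\|^2.$$
If $x-u$ is supported in block $i$, then $I_G(u,x)\le G(u)^T(x-u)+\frac{L_i+\nu}2\|x-u\|^2$.

(b) $|I_G(u,x)+I_G(x,y)-I_G(u,y)|$ is at most $\delta$ times the product of any two side lengths of the triangle $uxy$.

(c) If $\nu\ge\delta$, then $\frac\nu2\|x-x_G\|^2\le I_G(x_G,x)\le W_G(x)\le2I_G(x_G,x)$.

(d) Adding $\eta(\cdot-a)$ to $G$ adds $\frac\eta2(\|x-a\|^2-\|u-a\|^2)$ to $I_G(u,x)$.

*Proof.* See Appendix A.1. ∎

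**Lemma 2.7 (Tikhonov trajectory).** Let $H$ be continuous and monotone on $X$, and let $\bar x$ solve its VI. Let $h\in H(x)+\mathcal N_X(x)$, let $\eta>0$, and let $w$ be any vector.

(a) The solution $x_\eta$ of the VI for $H+\eta(\cdot-w)$ satisfies $\|x_\eta-w\|\le\|\bar x-w\|$.

(b) $\|h\|\le\|h+\eta(x-w)\|+\eta\|\bar x-w\|$.

(c) If $H$ is $\nu$-strongly monotone, then $\|x-\bar x\|\le\|h\|/\nu$.

*Proof.* See Appendix A.2. ∎

**Lemma 2.8 (Projection step).** Let $G$ have modulus $\nu\ge\delta+\sum_iL_i$, and let $(x',\mathsf n)=\mathrm{Step}(G,x)$. Then
$$\|G(x')+\mathsf n\|\le6\nu\|x-x'\|,\qquad 3\nu\|x-x'\|^2\le W_G(x),\qquad W_G(x')\le113\,\nu\|x-x_G\|^2.$$

*Proof.* See Appendix A.3. ∎

**Lemma 2.9 (Feasibility and cost).** For every $\lambda>0$, the points $x_t,y_t,z_t,v_t$ of Algorithm 2.1 lie in $X$. Algorithm 2.2 uses $\mathcal O\big(d\ln(3d)+\sum_i\sqrt{L_i/\lambda}\big)$ queries.

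*Proof.* See Appendix A.4. ∎

## 3. Convergence rate analysis

It is natural to use $I_G(x_G,\cdot)$ as a potential and to apply Lemma 2.6(b) after every block update. The resulting errors, however, cost a power of $d$. We instead integrate along the actual trajectory and estimate its circulation all at once. The estimate uses dyadic subdivision, as in the classical construction of Lévy's area.

**Lemma 3.1 (Circulation of a random polygon).** Let $G$ be a regularized mapping, and let $a_0,\dots,a_m$ be random points of $X$. Suppose $a_t-a_{t-1}=\xi_t+b_t$, where $\mathsf E[\xi_s^T\xi_t]=0$ for $s\ne t$. Then
$$\mathsf E\Big|\sum_{t=1}^mI_G(a_{t-1},a_t)-I_G(a_0,a_m)\Big|\le\delta\Big(\lceil\log_2m\rceil\sum_t\mathsf E\|\xi_t\|^2+2m\sum_t\mathsf E\|b_t\|^2\Big).$$

*Proof.* Let $q=\lceil\log_2m\rceil$, and append zero increments until there are $2^q$ of them. For $0\le l\le q$, consider the polygon through the points whose indices are multiples of $2^l$.

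Passing from level $l$ to level $l+1$ merges adjacent pairs of edges. By Lemma 2.6(b), this changes the integral by at most $\delta/2$ times the sum of the squared edge lengths at level $l$. An edge made of a set $A$ of $2^l$ increments has expected squared length at most
$$2\sum_{t\in A}\mathsf E\|\xi_t\|^2+2^{l+1}\sum_{t\in A}\mathsf E\|b_t\|^2.$$
The expected absolute change is therefore at most $\delta\sum_t(\mathsf E\|\xi_t\|^2+2^l\mathsf E\|b_t\|^2)$. Sum over $l<q$ and use $2^q\le2m$. ∎

We can now show that an epoch contracts the integral gap.

**Proposition 3.2 (Error bound for Algorithm 2.1).** Let Assumption 2.1 hold and let $\lambda\ge10^6\delta$. The output of $\mathrm{Epoch}(G,x)$ satisfies $\mathsf E[W_G(x_{\bar t})]\le W_G(x)/50$.

*Proof.* Write $I=I_G$, and let $\mathsf E_t$ denote expectation conditional on the first $t$ draws. Define $e_t^{(i)}$ for every $i$ by the formula in the algorithm, and let $e_t$ be the vector with these blocks. Put $D_t=\sum_ip_i\|e_t^{(i)}\|^2$. Since $T\ge1$, we have $6\le\theta\bar t\le6.5$.

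*Step 1: One iteration.* The updates give $(1-\theta)(y_t-x_t)=\theta(z_t-y_t)$. Lemma 2.6(a), together with $p_ic_i=\theta$ and $M_ic_i^2=\nu/4$, yields
$$\begin{aligned}
(1-\theta)I(x_t,y_t)&\le\theta G(y_t)^T(z_t-y_t),\\
\theta I(x_G,y_t)&\le\theta G(y_t)^T(y_t-x_G)-\tfrac{\theta\nu}2\|y_t-x_G\|^2,\\
\mathsf E_tI(y_t,x_{t+1})&\le\theta G(y_t)^Te_t+\tfrac\nu8D_t .
\end{aligned}$$
The inner products on the right sum to $\theta G(y_t)^T(z_t+e_t-x_G)$. The projection inequality in block $i$ is
$$\tfrac{c_i}\nu G_i(y_t)^T(z_t+e_t-x_G)^{(i)}\le\tfrac12\Big(\|(z_t-x_G)^{(i)}\|^2-\|(z_t+e_t-x_G)^{(i)}\|^2-\|e_t^{(i)}\|^2\Big).$$
Multiplying by $\nu p_i$ and summing over $i$, we get
$$\theta G(y_t)^T(z_t+e_t-x_G)\le\tfrac\nu2\big(\|z_t-x_G\|^2-\mathsf E_t\|v_{t+1}-x_G\|^2-D_t\big).$$
By convexity, $\|z_t-x_G\|^2\le(1-\theta)\|v_t-x_G\|^2+\theta\|y_t-x_G\|^2$. Hence
$$\begin{aligned}
&(1-\theta)I(x_t,y_t)+\theta I(x_G,y_t)+\mathsf E_tI(y_t,x_{t+1})+\tfrac\nu2\mathsf E_t\|v_{t+1}-x_G\|^2\\
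&\qquad\le(1-\theta)\tfrac\nu2\|v_t-x_G\|^2-\tfrac{3\nu}8D_t .
\end{aligned}\tag{3.1}$$

*Step 2: A path-dependent potential.* Let $Q_t$ be the integral of $G$ along the polygon $x_G,x_0,y_0,x_1,y_1,\dots,x_t$. Define
$$\Gamma_t=Q_t-I(x_G,x_t),\qquad \Gamma_t'=Q_t+I(x_t,y_t)-I(x_G,y_t),$$
$$\Psi_t=I(x_G,x_t)+\tfrac\nu2\|v_t-x_G\|^2,\qquad\Phi_t=\Psi_t+\Gamma_t .$$
Let $\bar\Gamma$ be the largest of the numbers $\mathsf E|\Gamma_t|$ for $t\le\bar t$ and $\mathsf E|\Gamma_t'|$ for $t<\bar t$. Put $\bar\Psi=\max_{t\le\bar t}\mathsf E\Psi_t$ and $\bar D=\nu\sum_{t<\bar t}\mathsf ED_t$.

The first three terms of (3.1) equal $\mathsf E_tQ_{t+1}-(1-\theta)Q_t-\theta\Gamma_t'$. Therefore
$$\mathsf E\Phi_{t+1}\le(1-\theta)\mathsf E\Phi_t+\theta\bar\Gamma-\tfrac{3\nu}8\mathsf ED_t .\tag{3.2}$$
We have $\Phi_0=\Psi_0$. We also have $\mathsf E\Phi_t\ge-\bar\Gamma$, because $\Psi_t\ge0$. Unrolling (3.2) gives the first inequality below, and summing (3.2) gives the second:
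$$\mathsf E\Psi_t\le(1-\theta)^t\Psi_0+2\bar\Gamma,\qquad \tfrac38\bar D\le\Psi_0+(1+2\theta\bar t)\bar\Gamma\le\Psi_0+14\bar\Gamma.\tag{3.3}$$

*Step 3: The circulation.* By Lemma 2.6(c), $\|x_t-x_G\|^2+\|v_t-x_G\|^2\le2\Psi_t/\nu$. It follows that
$$\|y_t-x_G\|^2\le2\Psi_t/\nu,\qquad\|y_t-x_t\|^2\le\theta^2\|v_t-x_t\|^2\le4\theta^2\Psi_t/\nu .$$
We apply Lemma 3.1 to an initial portion of the polygon $x_0,y_0,x_1,\dots$, which has at most $2\bar t$ edges. The increment $y_t-x_t$ is treated as a term $b$. The increment $x_{t+1}-y_t$ is split into its conditional mean $b=\theta e_t$ and a martingale difference $\xi$. Since $c_i\le\frac12$ and $M_i\ge\lambda\ell$,
$$\|\theta e_t\|^2=\theta\sum_ic_ip_i\|e_t^{(i)}\|^2\le\frac{\theta D_t}2,\qquad \mathsf E_t\|\xi\|^2\le\sum_ip_ic_i^2\|e_t^{(i)}\|^2\le\frac{\nu D_t}{4\lambda\ell}.$$
Moreover, $T\le\Lambda\sqrt{1+\ell}\le\sqrt3\,\Lambda^{3/2}$, so $\lceil\log_2(2\bar t)\rceil\le1+\log_2(26T)\le7\ell$.

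It remains to account for the triangle formed by $x_G$, $x_0$, and the last vertex. By Lemma 2.6(b), it contributes at most $2\delta\bar\Psi/\nu$ in expectation. Using $\nu\ge\lambda\ge10^6\delta$, we obtain
$$\bar\Gamma\le\delta\Big[\frac{7\bar D}{4\lambda}+4\bar t\Big(\frac{4\bar t\theta^2\bar\Psi}\nu+\frac{\theta\bar D}{2\nu}\Big)+\frac{2\bar\Psi}\nu\Big]\le10^{-6}(678\,\bar\Psi+15\,\bar D).$$
By (3.3), the right side is at most $10^{-6}(718\,\Psi_0+1916\,\bar\Gamma)$. Thus $\bar\Gamma\le10^{-3}\Psi_0$, and
$$\mathsf E\Psi_{\bar t}\le(e^{-6}+0.002)\Psi_0\le\Psi_0/200.$$
Lemma 2.6(c) gives $W_G(x_{\bar t})\le2\Psi_{\bar t}$ and $\Psi_0\le2W_G(x)$, which completes the proof. ∎

In a cycle, decreasing the regularization turns a bound on the distance into a bound on the gap. Increasing it again turns the gap bound into a bound on the residual.

**Proposition 3.3 (Error bound for Algorithm 2.2).** Let Assumption 2.1 hold and let $\lambda\ge10^6\delta$. In $\mathrm{Cycle}(H,w)$, the vector $h=H(x^+)+\mathsf n$ satisfies $\|h\|_{\mathsf E}\le\frac\lambda3\|w-x_H\|$.

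*Proof.* Let $r=\|w'-x_H\|\le\|w-x_H\|$. The mappings $H_j$ and $G^j$ have modulus $\nu_j$, and $\nu_J\ge\lambda\Lambda^2\ge\delta+\sum_iL_i$.

*Step 1: Decreasing regularization.* By Lemma 2.7(a), $\|x_{H_j}-w'\|\le r$ for every $j$. We claim that $\mathsf E[W_{H_j}(u)]\le113\,\nu_jr^2$ on entering stage $j$. For $j=J$, this follows from Lemma 2.8.

If the claim holds at stage $j$, then Proposition 3.2 gives $\mathsf E[W_{H_j}(u)]\le\nu_jr^2/1000$ after its three epochs. Since $H_{j-1}=H_j-\nu_{j-1}(\cdot-w')$, Lemma 2.6(c) and (d) give
$$W_{H_{j-1}}(u)\le2I_{H_{j-1}}(x_{H_{j-1}},u)\le2W_{H_j}(u)+\nu_{j-1}r^2 .$$
This proves the claim at stage $j-1$. After stage $0$, we therefore have $\mathsf E[W_H(u_0)]\le\nu_0r^2/1000$.

*Step 2: Increasing regularization.* Let $\omega_j=\mathsf E[W_{G^j}(u_j)]$. By Lemma 2.6(d), $W_{G^j}(u_{j-1})\le W_{G^{j-1}}(u_{j-1})$. Proposition 3.2, applied conditionally, then gives $\omega_j\le\omega_{j-1}/50$. Comparing $u_{j-1}$ and $u_j$ with $x_{G^j}$ through Lemma 2.6(c), we find
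$$\nu_j\|u_j-u_{j-1}\|_{\mathsf E}\le\sqrt{2\nu_j\omega_{j-1}}+\sqrt{2\nu_j\omega_j}\le2\sqrt2\cdot5^{1-j}\sqrt{\nu_0\omega_0}.$$
By Lemma 2.8,
$$7\nu_J\|x^+-u_J\|_{\mathsf E}\le7\sqrt{\nu_J\omega_J/3}\le\sqrt{\nu_0\omega_0}.$$
Now $h=G^J(x^+)+\mathsf n-\sum_{j<J}\nu_j(x^+-u_j)$, and $\sum_{l<j}\nu_l\le\nu_j$. Using Lemma 2.8 once more, we obtain
$$\|h\|\le7\nu_J\|x^+-u_J\|+\sum_{j=1}^J\nu_j\|u_j-u_{j-1}\|.$$
Hence $\mathsf E\|h\|^2\le25\,\nu_0\omega_0\le\nu_0^2r^2/40\le\lambda^2r^2/10$. ∎

The main result follows from a recursion that balances the contraction of one cycle against the change in $\eta_k$.

**Theorem 3.4 (Rate statements for IR-ABC).** Let Assumption 2.1 hold, let $R>0$ satisfy $\|x_0-x^*\|\le R$, and let $\lambda\ge10^6\delta$.

(i) For all $k\ge1$, we have $f_k\in F(x_k)+\mathcal N_X(x_k)$ and
$$\|f_k\|_{\mathsf E}\le\frac{24\lambda R}{k+8}.$$

(ii) With $\lambda=10^6\delta+\epsilon/R$, the method finds $x\in X$ with $\mathsf E[\mathrm{res}(x)^2]\le\epsilon^2$ in $\mathcal O(\mathcal T^+(\epsilon/R))$ queries.

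(iii) Suppose $\mu>0$ and $0<\epsilon\le\frac12$. Take $\lambda=10^6\delta+\mu$, and restart from the current iterate every $\lceil48\lambda/\mu\rceil$ iterations. The method then finds $x\in X$ with $\|x-x^*\|_{\mathsf E}\le\epsilon R$ in $\mathcal O(\mathcal T^+(\mu)\ln(1/\epsilon))$ queries.

*Proof.* (i) The inclusion holds by construction. Put $\beta_k=\eta_k/\lambda=8/(k+8)$. We prove by induction that
$$\|g_k\|_{\mathsf E}\le2\beta_kR\qquad\text{for all }k\ge1.\tag{3.4}$$
Fix an iteration $k$. Let $H$ be the mapping passed to the cycle, and let $h$ be the vector in Proposition 3.3. Define
$$s=x_k-x_{k+1},\qquad g'=\lambda^{-1}\big(f_{k+1}+\eta_k(x_{k+1}-x_0)\big)=s+h/\lambda .$$

We first bound the effect of changing the regularization parameter. With $t=\eta_{k+1}/\eta_k$, we have $g_{k+1}=tg'+(1-t)f_{k+1}/\lambda$. Lemma 2.7(b) gives $\|f_{k+1}\|/\lambda\le\|g'\|+\beta_kR$. Therefore
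$$\|g_{k+1}\|\le\|g'\|+(\beta_k-\beta_{k+1})R.\tag{3.5}$$

For $k=0$, we have $H=F+2\lambda(\cdot-x_0)$, so $\|x_H-x_0\|\le R$ by Lemma 2.7(a). Thus $\|h\|_{\mathsf E}\le\lambda R/3$. By Lemma 2.7(c), $\|s\|\le R+\|h\|/(2\lambda)$, and so $\|g'\|_{\mathsf E}\le3R/2$. Now (3.5) gives $\|g_1\|_{\mathsf E}\le\frac{29}{18}R\le2\beta_1R$.

Let $k\ge1$. The starting point $w=x_k-g_k$ satisfies $x_{k+1}-w=g_k-s$. By Lemma 2.7(c), $\|w-x_H\|\le\|g_k-s\|+\|h\|/\lambda$. Applying Proposition 3.3 conditionally, taking expectations, and rearranging, we get
$$\|g'-s\|_{\mathsf E}=\|h\|_{\mathsf E}/\lambda\le\tfrac12\|g_k-s\|_{\mathsf E}.$$
Monotonicity of $F+\mathcal N_X$ gives $(g_k-g')^Ts\ge\beta_k\|s\|^2$. Consequently,
$$\begin{aligned}
\mathsf E\|g_k\|^2-\mathsf E\|g'\|^2&=\mathsf E\big[\|g_k-s\|^2-\|g'-s\|^2+2(g_k-g')^Ts\big]\\
&\ge3\,\mathsf E\|g'-s\|^2+2\beta_k\mathsf E\|s\|^2\ \ge\ \beta_k\mathsf E\|g'\|^2 .
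\end{aligned}$$
Since $(1+\beta)^{-1/2}\le1-\beta/4$ on $[0,1]$, inequality (3.5) yields
$$\|g_{k+1}\|_{\mathsf E}\le(1-\beta_k/4)\|g_k\|_{\mathsf E}+(\beta_k-\beta_{k+1})R .$$
This propagates (3.4), because $3(\beta_k-\beta_{k+1})\le\beta_k^2/2$. Finally, Lemma 2.7(b) gives $\|f_k\|_{\mathsf E}\le\lambda\|g_k\|_{\mathsf E}+\eta_kR\le3\eta_kR$.

(ii) It suffices to run $\lceil24\lambda R/\epsilon\rceil=\mathcal O(1+\delta R/\epsilon)$ iterations. Multiply by the cost in Lemma 2.9 and use $\lambda\ge\delta+\epsilon/R$.

(iii) By part (i) and Lemma 2.7(c), each run halves the root mean square distance to $x^*$. A run costs $\mathcal O(\mathcal T^+(\mu))$ queries, and $\lceil\log_2(1/\epsilon)\rceil$ runs suffice. ∎

**Remark 3.5 (The usual oracle).** For $d=1$, the method is deterministic. If $0<\mu$ and $\delta\le L_1$, it uses
$$\mathcal O\Big(\Big(\sqrt{\frac{L_1}\mu}+\frac{\sqrt{L_1\delta}}\mu\Big)\ln\frac1\epsilon\Big)$$
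evaluations. This is Nesterov's complexity when $\delta\le\mu$, and the extragradient complexity when $\delta=L_1$.

The number $\delta$ may be hard to estimate. Since $f_k$ certifies the residual, an estimate is not needed.

**Corollary 3.6 (Unknown asymmetry).** Let Assumption 2.1 hold and let $\|x_0-x^*\|\le R$. For $j=0,1,\dots$, run IR-ABC from $x_0$ with $\lambda=2^j\epsilon/R$ for $48\cdot2^j$ iterations. Stop when the last vector $f_k$ of a run has norm at most $\epsilon$. The output satisfies $\mathrm{res}(x)\le\epsilon$, and the expected number of queries is $\mathcal O(\mathcal T^+(\epsilon/R))$.

*Proof.* See Appendix A.5. ∎

## 4. Addressing the optimality of the rates

We now show that the dependence on $\delta$ and the $L_i$ cannot be improved. In this section, a method knows the dimensions and the parameters of Assumption 2.1. It chooses each query, and its output, as a measurable function of the earlier answers and a random seed. No linear-span condition is imposed.

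### 4.1. Preliminaries

We start with an affine mapping on square-summable sequences $z=(z_0,z_1,\dots)$. Let $P_j$ be the projection onto the first $j$ coordinates, and let $\mathbf e_0$ be the first unit vector.

**Lemma 4.1 (A slowly revealed affine problem).** Let $\delta,\mu>0$ and $L\ge8\mu$. There are a bounded linear operator $B$ and a number $s>0$ with the following properties.

(a) $0\le z^TBz\le\frac L2\|z\|^2$ for all $z$, and $\|\frac12(B-B^T)\|\le\frac\delta2$.

(b) $B$ maps the range of $P_j$ into the range of $P_{j+1}$.

(c) If $z^*$ is a multiple of $(e^{-js})_{j\ge0}$, then $(B+2\mu\mathbf I)z^*=b\,\mathbf e_0$ for some $b\in\mathbb R$.

(d) $s\big(1+\delta/\mu+\sqrt{L(\delta+\mu)}/\mu\big)\le50$.

*Proof.* Let $(Zz)_j=z_{j+1}$, and put
$$m=\max\big\{1,\big\lfloor\tfrac12\sqrt{L/\delta}\big\rfloor\big\},\qquad\alpha=\frac{\delta m^2}4+\frac L{16},$$
$$B=\alpha(2\mathbf I-Z-Z^T)+\frac\delta2(Z^m-\mathbf I).$$
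Part (b) and the bound on the skew part are immediate.

Extend $z$ by zeros to negative indices, and set $E_l=\sum_{j\in\mathbb Z}(z_{j+l}-z_j)^2$. Then $z^TBz=\alpha E_1-\frac\delta4E_m$. This is nonnegative because $E_m\le m^2E_1$. It equals $LE_1/16$ if $m=1$, and it is at most $\alpha E_1\le LE_1/8$ if $m\ge2$. Since $E_1\le4\|z\|^2$, part (a) follows.

Let $s$ be the positive root of
$$4\alpha\sinh^2(s/2)+\tfrac\delta2(1-e^{-ms})=2\mu .$$
This equation says that every coordinate $j\ge1$ of $(B+2\mu\mathbf I)z^*$ vanishes, which is (c).

Both terms on the left are at most $2\mu$. The first gives $s\le\sqrt{32\mu/L}\le2$. If $\delta<8\mu$, the left side of (d) is therefore at most $s(9+3\sqrt{L/\mu})\le35$.

If $\delta\ge8\mu$, the second term gives $1-e^{-ms}\le4\mu/\delta\le\frac12$, so $ms\le8\mu/\delta$. Since $\sqrt{L/\delta}\le4m$, the left side of (d) is at most $\frac98\cdot\frac\delta\mu\cdot5ms\le45$. ∎

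To handle randomized methods, we modify this mapping so that it ignores very small coordinates. Write $\langle w\rangle=\sqrt{1+\|w\|^2}$. Given orthonormal vectors $v_0,\dots,v_{q-1}$ and a number $\tau>0$, call $w$ *$j$-blind* if $|v_l^Tw|\le\tau\langle w\rangle$ for all $l\ge j$.

**Lemma 4.2 (Robust embedding).** Let $B$, $b$, and $z^*\ne0$ be as in Lemma 4.1, and let $\zeta>0$. Take $q$ sufficiently large and then $\gamma>0$ sufficiently small, and put $\tau=e^{-2/\gamma}/\sqrt q$. For every $n\ge q$ and every $V=[v_0,\dots,v_{q-1}]\in\mathbb R^{n\times q}$ with orthonormal columns, there is a $C^1$ mapping $A_V:\mathbb R^n\to\mathbb R^n$ with the following properties.

(a) Its Jacobian has symmetric part between $\mu\mathbf I$ and $L\mathbf I$, and skew part of norm at most $\delta$.

(b) Its unique zero lies within distance $\zeta$ of $VP_qz^*$.

(c) For each $j<q$, there is a mapping $A_V^j$, depending on $V$ only through $v_0,\dots,v_j$, that agrees with $A_V$ at all $j$-blind points.

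*Proof.* Identify the range of $P_q$ with $\mathbb R^q$, and let $B_j=P_jBP_j$. Each $B_j$ satisfies Lemma 4.1(a). Fix a smooth nondecreasing function $\chi$ that is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Define
$$r_j(w)=\Big(\sum_{l=j}^{q-1}\max\Big\{\frac{|v_l^Tw|}{\langle w\rangle}-\tau,\,0\Big\}^2\Big)^{1/2},\qquad\chi_j(w)=\chi\big(\gamma\ln r_j(w)\big),$$
with $\chi_j=0$ where $r_j=0$. The functions $\chi_j$ are $C^1$. Set
$$A_V(w)=2\mu w-bv_0+V\Big[B_1+\sum_{j=0}^{q-2}\chi_j(w)(B_{j+2}-B_{j+1})\Big]V^Tw .$$

(a) Since $1\ge\chi_0\ge\chi_1\ge\dots\ge0$, the matrix in brackets is a convex combination of $B_1,\dots,B_q$. The Jacobian of $A_V$ equals $2\mu\mathbf I+V[\,\cdot\,]V^T$ plus the error term
$$\sum_jV(B_{j+2}-B_{j+1})V^Tw\,\nabla\chi_j(w)^T.$$
By Lemma 4.1(b), $B_{j+2}-B_{j+1}$ vanishes on the range of $P_j$. Wherever $\nabla\chi_j\ne0$, we have $r_j\ge e^{-2/\gamma}=\sqrt q\,\tau$. At such points,
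$$\|(B_{j+2}-B_{j+1})V^Tw\|\le2\|B\|(r_j+\sqrt q\,\tau)\langle w\rangle\le4\|B\|\,r_j\langle w\rangle .$$
The Jacobian of $w/\langle w\rangle$ has norm at most $1/\langle w\rangle$, so $\|\nabla\chi_j\|\le\gamma\|\chi'\|_\infty/(r_j\langle w\rangle)$. The error term thus has norm at most $4q\gamma\|B\|\|\chi'\|_\infty$. For small $\gamma$, this is at most $\min\{\mu,\delta/2\}$. Part (a) follows, since $L/2+3\mu\le L$.

(b) Let $w^\circ=VP_qz^*$. Since $z^*_{q-1}\ne0$, every $\chi_j(w^\circ)$ equals $1$ for small $\gamma$. Then $A_V(w^\circ)=-VP_qB(\mathbf I-P_q)z^*$. By strong monotonicity, the zero of $A_V$ is within $\|B\|\|(\mathbf I-P_q)z^*\|/\mu$ of $w^\circ$. This is at most $\zeta$ for large $q$.

(c) To define $A_V^j$, delete the summands with $l\ge j$ from all of $r_0,\dots,r_{q-2}$. These summands vanish at $j$-blind points. After the deletion, $\chi_l=0$ for $l\ge j$, so only $B_1,\dots,B_{j+1}$ remain. ∎

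### 4.2. Complexity analysis

We place an independent copy of this construction in each block and weight the copies by their difficulty.

**Theorem 4.3 (Lower bounds for randomized methods).** Let $\delta,\mu,R>0$, and let $L_i\ge8\mu$ for all $i$. For every randomized method that makes at most $N$ queries, there is a problem satisfying Assumption 2.1, with $X$ a Euclidean space and $\|x^*\|\le R$, on which the output $\hat x$ satisfies
$$\mathsf E\|\hat x-x^*\|\ge\frac R8\exp\Big(-\frac{50N}{\mathcal T(\mu)}\Big).\tag{4.1}$$
Consequently, the following hold in the worst case.

(i) For $0<\epsilon\le1/16$, achieving $\mathsf E\|\hat x-x^*\|\le\epsilon R$ requires $N\ge\mathcal T(\mu)\ln(1/\epsilon)/200$.

(ii) On merely monotone problems, for $0<\epsilon\le R\min_iL_i/128$, achieving $\mathsf E[\mathrm{res}(\hat x)]\le\epsilon$ requires $N=\Omega(\mathcal T(\epsilon/R))$.

*Proof.* *Step 1: The problem.* Let $\mathcal T_i=1+\delta/\mu+\sqrt{L_i(\delta+\mu)}/\mu$, so that $\mathcal T\triangleq\mathcal T(\mu)=\sum_i\mathcal T_i$. Apply Lemma 4.1 with $L=L_i$. This gives $s_i\le50/\mathcal T_i$ and a sequence $z_i^*$, which we scale so that $\|z_i^*\|^2=R^2\mathcal T_i/(4\mathcal T)$. Define $\zeta$ by
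$$\sqrt d\,(3+2R)\,\zeta=\tfrac R4e^{-50N/\mathcal T}.$$
Choose $q>N$ and $\gamma$ so that Lemma 4.2 applies in every block, $\|(\mathbf I-P_q)z_i^*\|\le\zeta$ for all $i$, and $\sqrt q\,\tau\le\zeta$. Then take $n\ge q+2(N+1)dq/\tau^2$.

Draw $V_1,\dots,V_d\in\mathbb R^{n\times q}$ independently and uniformly among matrices with orthonormal columns. Put $F_i(x)=A_{V_i}(x^{(i)})$, using the data of block $i$. For every draw, Assumption 2.1 holds and $\|x^*\|\le R/2+\sqrt d\,\zeta\le R$.

*Step 2: Each query reveals at most one column.* Consider a simulated run. A query to block $i$ that follows $j$ earlier queries to that block is answered with $A^j_{V_i}$. Before this answer, the simulation has used only the first $j$ columns of $V_i$.

At any time, condition on the seed and on the columns used so far. The next point $x$ is then fixed. Each unused column $v$ of $V_i$ is uniform on the unit sphere of a subspace of dimension at least $n-q$. By Markov's inequality,
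$$\mathrm{Prob}\big(|v^Tx^{(i)}|>\tau\langle x^{(i)}\rangle\big)\le\frac1{(n-q)\tau^2}.$$
Take a union bound over all queries, the output, and all unused columns. With probability at least $\frac12$, none of these events occurs. In that case, Lemma 4.2(c) and induction show that the true and simulated runs coincide. Moreover, $\hat x^{(i)}$ is $N_i$-blind, where $N_i$ is the number of queries made to block $i$.

*Step 3: The error.* Work on the event of Step 2. If $\|\hat x\|>2R$, the error is at least $R$. Otherwise, project block $i$ onto the span of its unused columns. The projection of $\hat x^{(i)}$ has norm at most $\sqrt q\,\tau\langle\hat x^{(i)}\rangle\le(1+2R)\zeta$. By Lemma 4.2(b),
$$\|(\hat x-x^*)^{(i)}\|\ge\|(\mathbf I-P_{N_i})z_i^*\|-(3+2R)\zeta .$$
Since $\sum_iN_i\le N$, Jensen's inequality gives
$$\sum_i\|(\mathbf I-P_{N_i})z_i^*\|^2\ge\frac{R^2}4\sum_i\frac{\mathcal T_i}{\mathcal T}e^{-100N_i/\mathcal T_i}\ge\frac{R^2}4e^{-100N/\mathcal T}.$$
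By the choice of $\zeta$, we have $\|\hat x-x^*\|\ge\frac R4e^{-50N/\mathcal T}$ in both cases. Thus (4.1) holds on average over $V_1,\dots,V_d$, and hence for some fixed choice of them.

Part (i) follows because $\ln(1/(8\epsilon))\ge\frac14\ln(1/\epsilon)$ when $\epsilon\le1/16$. For part (ii), take $\mu=16\epsilon/R$. By Lemma 2.7(c), an expected residual of at most $\epsilon$ implies an expected distance of at most $R/16$. Apply part (i) and use $\mathcal T(16\epsilon/R)\ge\mathcal T(\epsilon/R)/16$. ∎

**Remark 4.4 (The value of a splitting).** Against a deterministic method, the hard problem can be taken affine. Set every $\chi_j$ equal to $1$. Choose each column just before it is first used, orthogonal to the earlier columns and to the corresponding blocks of all queries so far. Choose the remaining columns orthogonal to the output as well. Lemma 4.1(b) makes the answers consistent, and Step 3 applies unchanged.

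The resulting $F$ is the gradient of a convex quadratic plus a skew linear map of norm at most $\delta$. The mixed term $\sqrt{L_i\delta}/\mu$ is therefore necessary even when a splitting as in [7] exists, if only the sum can be evaluated.

## 5. Conclusions

Acceleration for monotone variational inequalities does not require a potential. With iterative regularization, both the square-root dependence and the block-wise constants of coordinate descent survive, at a cost governed by the skew part of the Jacobian. For the usual oracle, our upper and lower bounds agree up to an absolute constant.

For $d$ blocks, a factor of at most $\ln(3d)$ remains when the average of $\sqrt{L_i/(\delta+\mu)}$ is below $\ln(3d)$. The hard problems are high-dimensional and carry their asymmetry inside the blocks. For games in which each block is one player's gradient, we therefore claim only the upper bounds. The absolute constants are large, and we have not tested the method numerically.

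## Appendix A. Additional proofs

### A.1. Proof of Lemma 2.6

(a) The function $\phi(s)=G(u+s(x-u))^T(x-u)$ satisfies $\phi'\ge\nu\|x-u\|^2$. If $x-u$ is supported in block $i$, it also satisfies $\phi'\le(L_i+\nu)\|x-u\|^2$. Integrating gives the three inequalities.

(b) The quantity is the absolute value of the circulation of $G$ around the triangle. Let $a$ and $b$ be the edge vectors leaving any one vertex. Parametrize the triangle by adding $sa+tb$ to that vertex, where $s,t\ge0$ and $s+t\le1$. By Green's theorem, the circulation is, up to sign, the integral of $2b^TKa$ over this parameter set. The set has area $\frac12$.

(c) The first inequality follows from part (a) and $G(x_G)^T(x-x_G)\ge0$. The second holds by definition. For any $u\in X$, part (b) and the first inequality give
$$\begin{aligned}
I_G(u,x)&\le I_G(x_G,x)-\tfrac\nu2\|u-x_G\|^2+\delta\|u-x_G\|\|x-x_G\|\\
&\le I_G(x_G,x)+\tfrac{\delta^2}{2\nu}\|x-x_G\|^2\ \le\ 2I_G(x_G,x).
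\end{aligned}$$

(d) The added mapping is the gradient of $\frac\eta2\|\cdot-a\|^2$. ∎

### A.2. Proof of Lemma 2.7

The operator $H+\mathcal N_X$ is monotone, and its value at $\bar x$ contains $0$.

(a) Its value at $x_\eta$ contains $-\eta(x_\eta-w)$. Hence $(x_\eta-w)^T(x_\eta-\bar x)\le0$, that is, $\|x_\eta-w\|^2\le(x_\eta-w)^T(\bar x-w)$.

(b) Since $h^T(x-\bar x)\ge0$, we have $\|h\|\le\|h+\eta(x-\bar x)\|$. Now apply the triangle inequality.

(c) This follows from $h^T(x-\bar x)\ge\nu\|x-\bar x\|^2$. ∎

### A.3. Proof of Lemma 2.8

By Remark 2.2, $G$ is $2\nu$-Lipschitz. Put $s=x-x'$ and $g=G(x')+\mathsf n=G(x')-G(x)+4\nu s$. Then $\|g\|\le6\nu\|s\|$.

Since $\mathsf n^Ts\le0$, we have $G(x)^Ts\ge4\nu\|s\|^2$. Therefore
$$W_G(x)\ge I_G(x',x)\ge G(x)^Ts-\nu\|s\|^2\ge3\nu\|s\|^2.$$

For $u\in X$, Lemma 2.6(a) and $\mathsf n\in\mathcal N_X(x')$ give
$$I_G(u,x')\le g^T(x'-u)-\tfrac\nu2\|x'-u\|^2\le\frac{\|g\|^2}{2\nu}\le18\nu\|s\|^2.$$
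The map $x\mapsto x'$ is $\frac32$-Lipschitz and fixes $x_G$. Hence $\|s\|\le\frac52\|x-x_G\|$, which gives the last claim. ∎

### A.4. Proof of Lemma 2.9

We show by induction that $v_t\in X$ and that $x_t^{(i)}=c_iv_t^{(i)}+(1-c_i)a_t^{(i)}$ for some $a_t\in X$. This holds at $t=0$. If it holds at $t$, then $x_t$, $y_t$, $z_t$, and $v_{t+1}$ lie in $X$. In every block, selected or not,
$$x_{t+1}^{(i)}-c_iv_{t+1}^{(i)}=y_t^{(i)}-c_iz_t^{(i)}=(1-c_i)\,\frac{\theta(1+c_i)v_t^{(i)}+(1-c_i\theta)a_t^{(i)}}{1+\theta}.$$
The fraction is a convex combination of points of $X_i$, which completes the induction.

A cycle uses $3d$ queries outside its epochs. It runs at most four epochs at each modulus $\nu_j$. Each of these uses at most $13T$ queries, where $T\le d+2^{-j/2}(\Lambda+d\sqrt\ell)$. Since $J+1\le3\ell$ and $\ell\ge1$, the total is $\mathcal O(\Lambda+d\ell)$. Finally,
$$d\ell=d\ln(3d)+d\ln(\Lambda/d)\le d\ln(3d)+\Lambda,\qquad \Lambda\le d+\sum_i\sqrt{L_i/\lambda}.\qquad∎$$

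### A.5. Proof of Corollary 3.6

The inclusion $f_k\in F(x_k)+\mathcal N_X(x_k)$ holds for every $\lambda$, so the stopping test is valid. By Lemma 2.9, run $j$ costs $\mathcal O(C_j)$ queries, where
$$C_j=2^jd\ln(3d)+2^{j/2}\sum_i\sqrt{L_iR/\epsilon}.$$
Note that $\sqrt2\,C_j\le C_{j+1}\le2C_j$.

Let $j^*$ be the least $j\ge0$ with $2^j\epsilon/R\ge10^6\delta$. For $j\ge j^*$, Theorem 3.4(i) gives $\|f_k\|_{\mathsf E}\le\epsilon/2$ at the end of the run. Each such run therefore fails the test with probability at most $\frac14$, independently of the earlier runs. The expected cost is
$$\mathcal O\Big(\sum_{j\le j^*}C_j+\sum_{l\ge1}4^{-l}C_{j^*+l}\Big)=\mathcal O(C_{j^*}).$$
Since $2^{j^*}=\mathcal O(1+\delta R/\epsilon)$, this is $\mathcal O(\mathcal T^+(\epsilon/R))$. ∎
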